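\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}

\title[Mass thresholds for standing waves]{Mass thresholds for standing waves with prescribed norm of Schr\"odinger-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35J50, 35Q55, 35A02, 35B06}
\keywords{Schr\"odinger-Poisson equations, normalized solutions, mass threshold, uniqueness, radial symmetry}

\begin{abstract}
We consider standing waves of prescribed mass $\|\psi\|_2^2=c$ for
$$i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^3,\qquad p\in(\tfrac{10}3,6).$$
Bellazzini, Jeanjean and Luo found one at the mountain pass level $\gamma(c)$ when $c$ is small, and conjectured that there is none at this level when $c$ is large. We prove this conjecture. We also show that infinitely many positive solutions exist for every $c>0$. For $p\ge\frac72$ we classify the positive radial solutions: there is exactly one of mass $c$ if $c\le c_*$ and none if $c>c_*$, where $c_*$ is the mass of the unique such solution with zero frequency. For $p$ close to $6$ we prove, with no symmetry assumption, that $\gamma(c)$ is a critical value if and only if $c\le c_*$, and that the ground state is radial and unique up to translation and phase.
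\end{abstract}
\maketitle

\section{Introduction}
This paper is about the masses that can be carried by standing waves of the Schr\"odinger-Poisson-Slater equation
\begin{equation}\label{evol}
i\partial_t\psi+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R\times\R^3,
\end{equation}
in the mass supercritical range $p\in(\frac{10}3,6)$. The function $e^{i\omega t}u(x)$ solves \eqref{evol} when
\begin{equation}\label{eq}
-\Delta u+\omega u+\phi_uu=|u|^{p-2}u\quad\text{in }\R^3,\qquad\phi_u:=|x|^{-1}*|u|^2.
\end{equation}
All solutions below are taken in $H^1(\R^3)$. Those of mass $c$ are the critical points of
$$F(u):=\frac12\int|\nabla u|^2+\frac14\int\phi_u|u|^2-\frac1p\int|u|^p$$
on $S(c):=\{u\in H^1(\R^3):\|u\|_2^2=c\}$, and $\omega$ is a Lagrange multiplier. They all belong to $V(c):=\{u\in S(c):Q(u)=0\}$, where
$$Q(u):=\int|\nabla u|^2+\frac14\int\phi_u|u|^2-\frac{3(p-2)}{2p}\int|u|^p.$$

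Bellazzini, Jeanjean and Luo \cite{BJL}, who write $\lambda=-\omega$, showed that $F$ has a mountain pass geometry on $S(c)$ at the level
$$\gamma(c)=\inf_{V(c)}F.$$
Their main theorem says that $\gamma(c)$ is a critical value when $c$ is sufficiently small. In \cite[Remark 7.1]{BJL} they conjectured that it is not one when $c$ is large. The existence result has been extended to infinitely many solutions \cite{Luo}, to more general nonlinearities \cite{CTY,XCS} and to problems with Sobolev critical growth \cite{JL,KLT}; a recent account is given in the introduction of \cite{KLT}. To our knowledge the existence results for \eqref{eq} on $S(c)$ in this range of $p$ all require $c$ to be small, and the conjecture has remained open.

Our first result settles the conjecture, and removes the smallness assumption from the existence of positive solutions.

\begin{thm}\label{main}
Let $p\in(\frac{10}3,6)$.
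\begin{itemize}
\item[(i)] Every solution of \eqref{eq} with $\omega\ge0$ satisfies
\begin{equation}\label{massbound}
\|u\|_2^2\le C(p)\,F(u)^{\frac{p+2}{6-p}}.
\end{equation}
Consequently there is $c_{\lim}>0$ such that, for $c\ge c_{\lim}$, $F$ has no critical point on $S(c)$ at the level $\gamma(c)$.
\item[(ii)] For every $c>0$, equation \eqref{eq} has a sequence of positive nonradial solutions in $S(c)$ whose frequencies $\omega$ tend to $+\infty$.
\end{itemize}
\end{thm}

To prove (i) we test the equation with $\bar u/\phi_u$, a variant of the multiplier used by Lieb \cite{Lieb} to bound the ionization of molecules. Non-existence of minimizers for large mass is known in Thomas-Fermi-Dirac-von Weizs\"acker theory \cite{LO,FNV}. Unlike the arguments used there, the proof of \eqref{massbound} does not use minimality.

The solutions in (ii) consist of many bumps placed on a regular polygon, and are built by the method of Wei and Yan \cite{WY}. This method was applied to Schr\"odinger-Poisson systems with variable coefficients in \cite{DPV,LPY}; see also \cite{RV}. Here there is no potential. The attraction between neighbouring bumps is balanced by the Coulomb repulsion of the whole ring, in the spirit of the liquid drop equilibria of \cite{DMZ}.

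\begin{remark}
Both parts of Theorem \ref{main} fail for the nonlinear Schr\"odinger equation. Without the nonlocal term the mountain pass level is critical for every $c$ \cite{J}, and the positive solution of given mass is unique up to translation \cite{Kw}.
\end{remark}

We next look for the exact threshold. Let $\gamma_r(c)$ be the infimum of $F$ over the radial functions in $V(c)$.

\begin{thm}\label{radial}
Let $p\in[\frac72,6)$.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has exactly one positive radial solution $U_\omega$ if $\omega\ge0$, and none if $\omega<0$.
\item[(ii)] Let $c_*:=\|U_0\|_2^2$. The map $\omega\mapsto\|U_\omega\|_2^2$ is a decreasing homeomorphism from $[0,\infty)$ onto $(0,c_*]$. We denote its inverse by $\omega(c)$.
\item[(iii)] The infimum $\gamma_r(c)$ is attained if and only if $c\le c_*$, and then the minimizers are the functions $e^{i\alpha}U_{\omega(c)}$, $\alpha\in\R$.
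\item[(iv)] The function $\gamma_r$ is convex and $C^1$, with $\gamma_r'(c)=-\omega(c)/2$ for $c\le c_*$ and $\gamma_r(c)=F(U_0)$ for $c\ge c_*$.
\end{itemize}
\end{thm}

Existence at fixed frequency goes back to Ruiz \cite{R} for $\omega>0$ and to Ianni and Ruiz \cite{IR} for $\omega=0$. The difficulty with uniqueness is that two solutions generate different potentials, so they cannot be compared as solutions of one ordinary differential equation. We work instead with a single solution $u$, and show that it optimizes a sharp radial Sobolev inequality for the frozen potential $\omega+\phi_u$. The Coulomb energy is convex in $|u|^2$, so $u$ is then also a global minimizer of the nonlocal radial problem.

Symmetric rearrangement increases the Coulomb energy, and hence does not show that $\gamma=\gamma_r$. Symmetry of minimizers has been obtained by perturbation for small $c$; see \cite{GPV} for $p\in(2,3)$, and \cite{NA}. When $p$ is close to $6$ we can treat all masses.

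\begin{thm}\label{full}
There is $p_0\in[\frac72,6)$ such that the following holds for $p\in[p_0,6)$.
\begin{itemize}
\item[(i)] One has $\gamma=\gamma_r$, and $\gamma(c)$ is a critical value of $F$ on $S(c)$ if and only if $c\le c_*$. In that case the critical points at this level are the functions $e^{i\alpha}U_{\omega(c)}(\cdot-x_0)$, $\alpha\in\R$, $x_0\in\R^3$.
\item[(ii)] For every $\omega\ge0$, the nontrivial solutions of \eqref{eq} with least action $F+\frac\omega2\|\cdot\|_2^2$ are the functions $e^{i\alpha}U_\omega(\cdot-x_0)$.
\end{itemize}
\end{thm}

\begin{remark}
We expect the conclusions of Theorems \ref{radial} and \ref{full} to hold for all $p\in(\frac{10}3,6)$, but we have not proved this. The condition $p\ge\frac72$ enters only through Lemma \ref{crossing}. The number $p_0$ comes from a compactness argument and is not explicit. For $p<p_0$ the masses at which $\gamma(c)$ is attained form a bounded set by Theorem \ref{main}, but we do not know whether they form an interval.
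\end{remark}

We prove Theorem \ref{main} (i) in Section \ref{Smass}. The sharp radial inequality is obtained in Section \ref{Sineq} and applied to Theorem \ref{radial} in Section \ref{Srad}. Section \ref{Sfull} contains the proof of Theorem \ref{full}, and Section \ref{Sring} that of Theorem \ref{main} (ii).

\subsection{Notations}
We write $q:=p-2$. The norms of $L^s(\R^3)$ and $H^1(\R^3)$ are $\|\cdot\|_s$ and $\|\cdot\|$, and $H^1_r$ is the radial subspace of $H^1(\R^3)$. We set
$$A(u):=\|\nabla u\|_2^2,\quad B(u):=\int\phi_u|u|^2,\quad D(u):=\|u\|_2^2,\quad P(u):=\|u\|_p^p.$$
Recall that $B(u)\le C\|u\|_{12/5}^4$. Since the Coulomb kernel is positive definite,
\begin{equation}\label{CS}
\int\phi_u|v|^2\le\sqrt{B(u)B(v)}.
\end{equation}
We shall use the identity
\begin{equation}\label{FQ}
F-\frac12Q=\frac18B+\frac{3p-10}{4p}P
\end{equation}
and the following results of \cite{BJL}, in which $v^t(x):=t^{3/2}v(tx)$.
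\begin{itemize}
\item[(a)] For $v\ne0$ there is a unique $t>0$ with $Q(v^t)=0$. It is the unique maximum point of $t\mapsto F(v^t)$, it is nondegenerate, and $t\le1$ if and only if $Q(v)\le0$ (Lemma 2.2 and its proof).
\item[(b)] Solutions of \eqref{eq} satisfy $Q=0$ and $A+\omega D+B=P$ (Lemma 4.2).
\item[(c)] The function $\gamma$ is non-increasing, and every minimizer of $F$ on $V(c)$ solves \eqref{eq} with some $\omega\ge0$ (Theorems 1.2 and 1.4).
\item[(d)] Real solutions with $\omega\ge0$ are $O(e^{-\delta\sqrt{|x|}})$ for some $\delta>0$ (Theorem 1.3).
\end{itemize}
By (a) and the implicit function theorem, $\Psi(v):=\max_{t>0}F(v^t)$ is a $C^1$ function of $(A(v),B(v),P(v))$. Moreover $\Psi(v)=F(v)$ and $\Psi'(v)=F'(v)$ when $Q(v)=0$.

By standard elliptic regularity, any solution $u$ and its potential $\phi_u$ are bounded, have bounded gradients and vanish at infinity. Positive solutions are smooth. Interior estimates transfer the decay in (d) to $\nabla u$ and to the local $L^2$ norms of $\nabla^2u$.

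\section{An upper bound for the mass}\label{Smass}

\begin{lem}\label{lemmass}
Let $u\ne0$ solve \eqref{eq} with $\omega\ge0$, and let $\mu:=\|u\|_\infty$. Then
$$(4\pi-1)D(u)\le\mu^{p-2}P(u)\qquad\text{and}\qquad\mu^{\frac{6-p}2}\le CP(u).$$
\end{lem}
\begin{proof}
Kato's inequality gives
\begin{equation}\label{kato}
-\Delta|u|\le|u|^{p-1}\le\mu^{p-3}|u|^2.
\end{equation}
Since $-\Delta\phi_u=4\pi|u|^2$, the maximum principle yields $4\pi|u|\le\mu^{p-3}\phi_u$.

For $\delta>0$ let $\chi:=\phi_u+\delta$ and $g:=u/\chi\in H^1(\R^3)$. Then
$$\operatorname{Re}\int\nabla u\cdot\nabla\bar g=\int\chi|\nabla g|^2+\frac12\int\nabla\chi\cdot\nabla|g|^2=\int\chi|\nabla g|^2+2\pi\int|ug|^2\ge0.$$
Testing \eqref{eq} with $\bar g$ and letting $\delta\to0$, we obtain
$$D(u)\le\int\frac{|u|^p}{\phi_u}\le\frac1{4\pi}\int\mu^{p-3}|u|^{p-1}.$$
The last integrand is at most $|u|^2$ where $\mu|u|\le1$, and at most $\mu^{p-2}|u|^p$ elsewhere. This proves the first inequality.

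Let $|u(x_0)|=\mu$. By \eqref{kato} the function $|u|+\frac16\mu^{p-1}|x-x_0|^2$ is subharmonic. Average it over the ball of centre $x_0$ and radius $\mu^{-q/2}$. By H\"older's inequality we get $\frac56\mu\le C(\mu^{3q/2}P(u))^{1/p}$, which is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Lemma \ref{lemmass} gives $D(u)\le CP(u)^{\frac{p+2}{6-p}}$, and $P(u)\le\frac{4p}{3p-10}F(u)$ by (b) and \eqref{FQ}. This proves \eqref{massbound}.

Let $c\ge1$ and let $u$ be a critical point of $F$ on $S(c)$ at the level $\gamma(c)$. By (b) it minimizes $F$ on $V(c)$. By (c) we have $\omega\ge0$ and $F(u)\le\gamma(1)$. Hence $c\le C(p)\gamma(1)^{\frac{p+2}{6-p}}$.
\end{proof}

\section{A sharp inequality for radial functions}\label{Sineq}

In this section $p\in[\frac72,6)$, and $u$ is any positive radial solution of \eqref{eq} with $\omega\ge0$. We write $\Phi:=\omega+\phi_u$.

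\begin{prop}\label{sharp}
For all $v\in H^1_r$,
\begin{equation}\label{sharpineq}
\int\big(|\nabla v|^2+\Phi|v|^2\big)\ge\|u\|_p^{q}\,\|v\|_p^2,
\end{equation}
with equality if and only if $v$ is a constant multiple of $u$.
\end{prop}

We need two lemmas. Let
$$\sigma:=\frac4{p+2},\qquad\beta:=q\sigma=4-4\sigma,\qquad K:=(2-\beta)\sigma(1-\sigma).$$
Here $\frac12<\sigma\le\frac8{11}$, and $K$ is an increasing function of $\sigma$ on $[\frac12,\frac34]$. Therefore
\begin{equation}\label{consts}
\beta\ge\frac{12}{11},\qquad0<K<\frac3{16}.
\end{equation}
By Newton's theorem $\Phi$ is decreasing in $r=|x|$ and $(r\Phi)'=\omega+4\pi\int_r^\infty su^2\,ds$. We introduce the functions
$$X:=-\frac{ru'}u,\quad Y:=r^2u^q,\quad Z:=r^2\Phi,\quad N:=r^2(r\Phi)',\quad R:=4\pi r^4u^2.$$
They vanish at $r=0$, and the last four are positive for $r>0$. If a dot denotes $r\frac d{dr}$, then
\begin{equation}\label{system}
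\begin{gathered}
\dot X=X^2-X+Y-Z,\qquad\dot Y=(2-qX)Y,\\
\dot Z=Z+N,\qquad\dot N=2N-R.
\end{gathered}
\end{equation}

\begin{lem}\label{crossing}
Let $M:=(\beta-1)Z+N$. Then $\dot M>0$ at every point where $M=K$.
\end{lem}
\begin{proof}
Fix such a point $r$ and put $b:=2\sqrt{Z(r)}$. For $s\ge r$ we have $(su)''\le\Phi(r)\,su$. The maximum principle then gives
$$su(s)\ge ru(r)e^{-\sqrt{\Phi(r)}\,(s-r)}.$$
It follows that
$$\frac NR\ge\int_r^\infty\frac{su(s)^2}{r^2u(r)^2}\,ds\ge\int_0^\infty\frac{e^{-\tau}}{b+\tau}\,d\tau.$$
Since $\int_0^\infty e^{-\tau}\frac{6-\tau}5\,d\tau=1$, the Cauchy-Schwarz inequality yields
$$\frac RN\le\int_0^\infty e^{-\tau}(b+\tau)\Big(\frac{6-\tau}5\Big)^2d\tau=\frac{26b+18}{25}.$$
By \eqref{consts} we deduce that $R-\beta N\le\frac{26}{25}(b-\frac3{10})N$.

By \eqref{system}, $\dot M=M+\beta N-R$, so we must show that $R-\beta N<K$. This is clear if $b\le\frac3{10}$. Otherwise we use $M=K$, \eqref{consts} and $b^2\ge4b-4$ to get
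$$N=K-\frac{\beta-1}4b^2\le K\Big(1-\frac3{25}b^2\Big)\le\frac{12}{25}\Big(\frac{31}{10}-b\Big)K.$$
Hence
$$R-\beta N\le\frac{312}{625}\Big(b-\frac3{10}\Big)\Big(\frac{31}{10}-b\Big)K\le\frac{312}{625}\cdot\frac{49}{25}\,K<K.\qedhere$$
\end{proof}

\begin{lem}\label{Hmin}
There is $r_0>0$ such that $X<\sigma$ on $(0,r_0)$ and $X>\sigma$ on $(r_0,\infty)$. Moreover the function
$$H:=r^{\beta-2}\Big((X-\sigma)^2+\frac2pY\Big)$$
satisfies $H(r)>H(r_0)$ for $r\ne r_0$.
\end{lem}
\begin{proof}
Let $G:=(X-\sigma)^2+\frac2pY-Z-\sigma(1-\sigma)$. From \eqref{system} and $2-\beta=4\sigma-2$ we find
\begin{align}
\dot X&=G+(2\sigma-1)(X-\sigma)+\frac qpY,\label{Xdot}\\
\dot H&=2r^{\beta-2}(X-\sigma)G,\label{Hdot}\\
\dot G&=(2X+2\sigma-2)G+K-M.\notag
\end{align}
Thus $J:=r^{2-2\sigma}u^2G$, which is the generalized Pohozaev function of \cite{KT,SW}, satisfies
$$\dot J=r^{2-2\sigma}u^2(K-M).$$
It tends to $0$ as $r\to0$ and, by (d), as $r\to\infty$. Now $K-M$ is positive near $0$, and by Lemma \ref{crossing} it has at most one zero, after which it is negative. So $J$ is first strictly increasing and then strictly decreasing. Hence $G>0$ on $(0,\infty)$.

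The function $r^\sigma u$ has a maximum point $r_0>0$, and $X(r_0)=\sigma$. By \eqref{Xdot}, $\dot X>0$ wherever $X=\sigma$, which gives the first assertion. The second then follows from \eqref{Hdot}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
\emph{Step 1: comparison with a one-dimensional soliton.}
Let $y:=r^\sigma u$, $y_0:=y(r_0)$ and $h:=H(r_0)=\frac2py_0^q$. The function
$$z(t):=y_0\cosh\big(\tfrac q2\sqrt h\,t\big)^{-2/q},\qquad t\in\R,$$
satisfies $-z''+hz=z^{p-1}$ and $z'^2=hz^2-\frac2pz^p$. We regard $y$ and $z$ as functions of one variable $\xi\in\R$, through the respective diffeomorphisms
$$\xi=\int_{r_0}^r\frac{ds}{s^2u(s)^2}\qquad\text{and}\qquad\xi=\int_0^t\frac{ds}{z(s)^2}.$$
Then $(y^{-2})_\xi=2r^{1-2\sigma}(X-\sigma)$ and $(z^{-2})_\xi=-2z'/z$. So both $y^{-2}$ and $z^{-2}$ increase with $|\xi|$ from the value $y_0^{-2}$, and
$$\frac14\big((y^{-2})_\xi\big)^2+\frac2py^q=H,\qquad\frac14\big((z^{-2})_\xi\big)^2+\frac2pz^q=h.$$
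Let $\Theta(\zeta):=\frac12\int_{y_0^{-2}}^\zeta(h-\frac2ps^{-q/2})^{-1/2}ds$. For $\xi\ne0$ we have $H>h$, and so $\Theta(y^{-2})>|\xi|=\Theta(z^{-2})$. Therefore
\begin{equation}\label{dom}
m:=y^{p+2}<m_0:=z^{p+2}\qquad\text{for }\xi\ne0.
\end{equation}

\emph{Step 2: the inequality.}
For an integrable weight $\nu\ge0$ on $\R$ set
$$\mathcal D_\nu(f):=\Big(\int\nu\,d\xi\Big)^{1-\frac2p}\Big(\int\nu|f|^pd\xi\Big)^{\frac2p}-\int\nu|f|^2d\xi.$$
By H\"older's inequality $\mathcal D_\nu(f)\ge0$, with equality only if $|f|$ is constant a.e.\ on $\{\nu>0\}$. H\"older's inequality for sums gives $\mathcal D_{\nu_1+\nu_2}\ge\mathcal D_{\nu_1}+\mathcal D_{\nu_2}$.

We use the sharp inequality of Sz.-Nagy \cite{Nagy}:
$$\int_\R\big(|g'|^2+h|g|^2\big)dt\ge\|z\|_{L^p(\R)}^q\|g\|_{L^p(\R)}^2,\qquad g\in H^1(\R).$$
Take $g=zf(\xi)$ with $f\in C_c^1(\R)$. By the equation for $z$, the left side equals $\int(|f'|^2+m_0|f|^2)d\xi$. Also $z^pdt=m_0\,d\xi$. So the inequality reads $\int|f'|^2d\xi\ge\mathcal D_{m_0}(f)$.

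For a compact interval $I$ let $\nu_I:=(m_0-m)1_I$. By \eqref{dom} and the two properties of $\mathcal D$,
$$\int|f'|^2d\xi\ge\mathcal D_m(f)+\mathcal D_{\nu_I}(f).$$
Now let $v=uf(\xi)$. We have $r^2u^pdr=m\,d\xi$, and the equation for $u$ gives
$$\int\big(|\nabla v|^2+\Phi|v|^2\big)=4\pi\int\big(|f'|^2+m|f|^2\big)d\xi.$$
Hence
\begin{equation}\label{remainder}
\int\big(|\nabla v|^2+\Phi|v|^2\big)-\|u\|_p^q\|v\|_p^2\ge4\pi\,\mathcal D_{\nu_I}(v/u).
\end{equation}
The radial functions in $C_c^\infty(\R^3\setminus\{0\})$ are dense in $H^1_r$, and convergence in $H^1_r$ is locally uniform away from the origin. So \eqref{remainder} holds on $H^1_r$, and \eqref{sharpineq} follows.

Multiples of $u$ give equality by (b). Conversely, suppose that equality holds for some $v\ne0$. Since $I$ is arbitrary, \eqref{remainder} and \eqref{dom} show that $|v|$ is a multiple of $u$. Then $A(v)=A(|v|)$ and $|v|>0$, so $v$ has constant phase.
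\end{proof}

\section{The threshold in the radial class}\label{Srad}

\begin{lem}\label{exist}
Let $p\in(\frac{10}3,6)$.
\begin{itemize}
\item[(1)] For every $c>0$ there is a positive radial solution $u$ of \eqref{eq} with $\omega\ge0$, $D(u)\le c$ and $\omega(c-D(u))=0$.
\item[(2)] For every $\omega\ge0$, \eqref{eq} has a positive radial solution.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $d(c)$ be the infimum of $F$ over the real functions $v\in H^1_r$ with $Q(v)=0$ and $0<D(v)\le c$, and let $(v_n)$ be a minimizing sequence. By \eqref{FQ}, $P(v_n)$ is bounded. From $Q(v_n)=0$ and the Gagliardo-Nirenberg inequality,
$$A(v_n)\le\frac{3q}{2p}P(v_n)\le Cc^{\frac{6-p}4}A(v_n)^{\frac{3q}4}.$$
As $3q>4$, the sequence is bounded in $H^1_r$ and $P(v_n)$ stays away from zero.

Let $v$ be the modulus of a weak limit. The embeddings of $H^1_r$ in $L^p$ and $L^{12/5}$ are compact, so $P(v_n)\to P(v)$ and $B(v_n)\to B(v)$ along a subsequence. Hence $0<D(v)\le c$ and $Q(v)\le0$. By (a) there is $t\le1$ such that $u:=v^t$ satisfies $Q(u)=0$. Then \eqref{FQ} gives $F(u)\le d(c)$.

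Thus $u\ge0$ minimizes $\Psi$ among real radial functions with $0<D\le c$. Since $\Psi'(u)=F'(u)$, it solves \eqref{eq} with a multiplier $\omega\ge0$, which vanishes if $D(u)<c$. It is positive by the strong maximum principle.

(2) For $\omega>0$ this is proved in \cite{R}; it also follows by minimizing $\Psi+\frac\omega2D$ as above. For $\omega=0$ we use (1). If $c\ge1$, the solution found there has $F(u)\le d(1)$, so by \eqref{massbound} its mass is bounded independently of $c$. For large $c$ we get $D(u)<c$, and therefore $\omega=0$.
\end{proof}

\begin{lem}\label{action}
Let $p\in[\frac72,6)$ and let $u$ be a positive radial solution of \eqref{eq} with $\omega\ge0$. If $v\in H^1_r\setminus\{0\}$ and $Q(v)=0$, then
\begin{equation}\label{support}
F(v)+\frac\omega2D(v)\ge F(u)+\frac\omega2D(u),
\end{equation}
with equality only if $v=e^{i\alpha}u$.
\end{lem}
\begin{proof}
By Proposition \ref{sharp} and \eqref{CS}, every $g\in H^1_r$ satisfies
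\begin{equation}\label{nonlocal}
A(g)+\omega D(g)+\sqrt{B(u)B(g)}\ge\|u\|_p^q\|g\|_p^2,
\end{equation}
with equality only for multiples of $u$. Choose $t>0$ such that $P(v^t)=P(u)$, and take $g=v^t$. By (b), the right side of \eqref{nonlocal} is then $A(u)+\omega D(u)+B(u)$. Since $\sqrt{B(u)B(g)}\le\frac12(B(u)+B(g))$, we obtain
$$F(v^t)+\frac\omega2D(v)\ge F(u)+\frac\omega2D(u).$$
Finally $F(v)\ge F(v^t)$ by (a). Equality in \eqref{support} forces $t=1$ and equality in \eqref{nonlocal}, so that $v=e^{i\alpha}u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
(i) If $\omega<0$, a positive radial solution would satisfy $(ru)''\le\frac\omega2ru$ for large $r$, which contradicts Sturm's comparison theorem. For $\omega\ge0$ existence is Lemma \ref{exist} (2). Given two solutions, apply Lemma \ref{action} with each of them in the role of $u$. Equality must hold in \eqref{support}, so they coincide.

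(ii) If $\omega_1\ne\omega_2$ then $U_{\omega_1}\ne U_{\omega_2}$. Adding the two strict inequalities \eqref{support}, we get
$$(\omega_1-\omega_2)\big(D(U_{\omega_2})-D(U_{\omega_1})\big)>0.$$
So the map is strictly decreasing. For $c\le c_*$ the solution of Lemma \ref{exist} (1) has mass $c$, since otherwise it would be $U_0$ and have mass less than $c_*$. The map is therefore a monotone bijection between two intervals, hence a homeomorphism.

(iii) For $c\le c_*$, apply Lemma \ref{action} with $u=U_{\omega(c)}$. For $c>c_*$, apply it with $u=U_0$. It gives $F(v)>F(U_0)$ for every radial $v\in V(c)$, and it remains to show that $\gamma_r(c)\le F(U_0)$.

Take $\chi\in H^1_r$ with $D(\chi)=c-c_*$. As $t\to0$, we have $A(\chi^t)\to0$, and $\chi^t\to0$ weakly in $L^2$ and strongly in $L^{12/5}\cap L^p$. So $D(U_0+\chi^t)\to c$. Let $v_t\in S(c)$ be the normalization of $U_0+\chi^t$. The values of $A$, $B$, $P$ at $v_t$ tend to those at $U_0$, and thus $\gamma_r(c)\le\Psi(v_t)\to F(U_0)$.

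(iv) Put $\omega(c):=0$ for $c>c_*$. By \eqref{support} and (iii), for all $c,c'>0$,
$$\gamma_r(c')\ge\gamma_r(c)-\frac{\omega(c)}2(c'-c).$$
So $\gamma_r$ has a supporting line at each point, with a continuous slope. The assertion follows.
\end{proof}

\section{Proof of Theorem \ref{full}}\label{Sfull}

We extend \eqref{nonlocal} to nonradial functions. For $\omega\ge0$ and $\theta>0$ let
$$\Sigma(\omega,\theta):=\inf\big\{A(v)+\omega D(v)+\theta\sqrt{B(v)}:\ v\in H^1(\R^3),\ \|v\|_p=1\big\}.$$
The scaling $v\mapsto s^{3/p}v(s\,\cdot)$ gives
\begin{equation}\label{scal}
\Sigma(s^2\omega,s^{3/2}\theta)=s^{\frac6p-1}\Sigma(\omega,\theta),
\end{equation}
and it maps minimizers to minimizers.

\begin{lem}\label{attained}
If $\omega>0$, then $\Sigma(\omega,\theta)$ has a nonnegative minimizer.
\end{lem}
\begin{proof}
A nonnegative minimizing sequence $(v_n)$ is bounded in $H^1(\R^3)$. By the vanishing lemma of \cite{L1} we may assume, after translations, that $v_n\rightharpoonup v\ne0$. Each of $A$, $B$, $D$, $P$ at $v_n$ equals the sum of its values at $v$ and $v_n-v$, up to $o(1)$; for $B$ see \cite{ZZ}.

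Let $a_1:=P(v)$ and $a_2:=1-a_1$, and suppose that $a_2>0$. We use the inequality $\sqrt{b_1+b_2}\ge\sqrt{a_1b_1}+\sqrt{a_2b_2}$, and then \eqref{scal} with $s=a_i^{1/3}$. This gives
\begin{align*}
\Sigma(\omega,\theta)&\ge\sum_{i=1}^2a_i^{2/p}\,\Sigma(\omega,a_i^{1/2}\theta)\\
&\ge\sum_{i=1}^2a_i^{2/p}\,\Sigma(a_i^{2/3}\omega,a_i^{1/2}\theta)=\Sigma(\omega,\theta)\sum_{i=1}^2a_i^{\frac4p-\frac13}.
\end{align*}
This is impossible, because $\Sigma(\omega,\theta)>0$ and $\frac4p-\frac13<1$. So $P(v)=1$, and $v$ is a minimizer.
\end{proof}

\begin{lem}\label{six}
Let $v\ge0$ be a minimizer for $\Sigma=\Sigma(\omega,\theta)$ which is not radial about any point. Then
\begin{equation}\label{sixineq}
\int|\nabla\eta|^2\le(p-1)\Sigma\int v^q\eta^2
\end{equation}
for all $\eta$ in a six-dimensional space of real functions in $H^1(\R^3)$.
\end{lem}
\begin{proof}
With $\kappa:=\theta/\sqrt{B(v)}$ we have $-\Delta v+\omega v+\kappa\phi_vv=\Sigma v^{p-1}$. As $p\ne3$, a suitable multiple of a dilate of $v$ solves \eqref{eq} with a nonnegative frequency. So $v$ is positive and smooth, and it decays as in (d). Let
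$$\mathcal L:=-\Delta+\omega+\kappa\phi_v-(p-1)\Sigma v^q,$$
and let $\mathcal T\subset H^1(\R^3)$ be the space of the functions $(e+e'\times x)\cdot\nabla v$ with $e,e'\in\R^3$.

Differentiating the equation along rigid motions, we find
$$\mathcal L\eta=-2\kappa\big(|x|^{-1}*(v\eta)\big)v\qquad\text{for }\eta\in\mathcal T.$$
The Coulomb kernel is positive definite, so $\int\eta\,\mathcal L\eta\le0$ on $\mathcal T$. Moreover $\mathcal Lv=-q\Sigma v^{p-1}$, and $\int v^{p-1}\eta=0$ for $\eta\in\mathcal T$. Hence $v\notin\mathcal T$, and the quadratic form of $\mathcal L$ is nonpositive on $\R v\oplus\mathcal T$. This implies \eqref{sixineq} on that space.

The rigid motions preserving $v$ fix the barycentre of $v^2$. Since $v$ is not radial, they form a proper closed subgroup of $SO(3)$, whose dimension is at most one. Therefore $\dim\mathcal T\ge5$.
\end{proof}

\begin{lem}\label{symmetry}
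There is $p_0\in[\frac72,6)$ such that, for all $p\in[p_0,6)$, $\omega\ge0$ and $\theta>0$, every nonnegative minimizer for $\Sigma(\omega,\theta)$ is radial about some point.
\end{lem}
\begin{proof}
Suppose that there are nonradial minimizers $v_n\ge0$ with parameters $p_n\to6$, $\omega_n$, $\theta_n$ and minimum values $\Sigma_n$. By \eqref{scal} we may assume that $\omega_n+\theta_n=1$. Let $\Sigma_*:=\inf A(v)/\|v\|_6^2$ be the Sobolev constant. For $0\ne\varphi\in C_c^\infty(\R^3)$,
$$\limsup\Sigma_n\le\frac{A(\varphi)+D(\varphi)+\sqrt{B(\varphi)}}{\|\varphi\|_6^2}.$$
Replacing $\varphi$ by $s^{1/2}\varphi(s\,\cdot)$ and letting $s\to\infty$, we get $\limsup\Sigma_n\le\Sigma_*$.

The sequence $(v_n)$ is bounded in $L^3$. When $\omega_n\ge\frac12$ this follows from the Sobolev embedding. When $\theta_n\ge\frac12$ it follows from Lions' inequality \cite{L3},
$$4\pi\int v_n^3=\int\nabla v_n\cdot\nabla\phi_{v_n}\le\sqrt{4\pi A(v_n)B(v_n)}.$$
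Since $\|v_n\|_{p_n}=1$, interpolation between $L^3$ and $L^6$ gives $\liminf\|v_n\|_6\ge1$. On the other hand $\Sigma_*\|v_n\|_6^2\le A(v_n)\le\Sigma_n$. Hence
$$\|v_n\|_6\to1,\qquad A(v_n)\to\Sigma_*,\qquad\Sigma_n\to\Sigma_*.$$
The exponent $\frac32q_n$ also tends to $6$ from below, so the same interpolation gives $\|v_n^{q_n}\|_{3/2}\le1+o(1)$.

Minimizing sequences for the Sobolev inequality are compact up to translations and dilations \cite{L2}. Thus, along a subsequence,
$$\tilde v_n:=s_n^{1/2}v_n(x_n+s_n\,\cdot)\to\mathcal U\quad\text{in }L^6,$$
where $\mathcal U$ is the positive multiple of $(1+|x|^2)^{-1/2}$ with $\|\mathcal U\|_6=1$. The functions $\rho_n:=s_n^2v_n^{q_n}(x_n+s_n\,\cdot)$ satisfy $\|\rho_n\|_{3/2}\le1+o(1)$ and $\int\rho_n\tilde v_n^2=1$. So $\int\rho_n\mathcal U^2\to1$, and the uniform convexity of $L^{3/2}$ implies that $\rho_n\to\mathcal U^4$ in $L^{3/2}$.

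We rescale \eqref{sixineq} and absorb the term containing $\rho_n-\mathcal U^4$ by the Sobolev inequality. For large $n$ we obtain a six-dimensional space on which
$$\int|\nabla\eta|^2\le6\,\Sigma_*\int\mathcal U^4\eta^2.$$
By stereographic projection (see also \cite{BE}), the eigenvalues of $-\Delta\eta=\mu\Sigma_*\mathcal U^4\eta$ in $D^{1,2}(\R^3)$ are $(2j+1)(2j+3)/3$, $j\ge0$, with multiplicity $(j+1)^2$. The first six are $1,5,5,5,5,\frac{35}3$. Since $\frac{35}3>6$, this contradicts the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Let $\omega\ge0$, $u:=U_\omega$ and $\theta:=\sqrt{B(u)}$. For $\omega'>\omega$, Lemmas \ref{attained} and \ref{symmetry} show that $\Sigma(\omega',\theta)$ has a radial minimizer. So $\Sigma(\omega',\theta)\ge\|u\|_p^q$ by \eqref{nonlocal}. Letting $\omega'\to\omega$ with $g$ fixed, we see that \eqref{nonlocal} holds for every $g\in H^1(\R^3)$.

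If equality holds for some $g\ne0$, then $|g|/\|g\|_p$ is a minimizer for $\Sigma(\omega,\theta)$ and $A(g)=A(|g|)$. By Lemma \ref{symmetry} and the radial case, $|g|$ is a multiple of a translate of $u$. In particular $|g|>0$, so $g$ has constant phase.

The proof of Lemma \ref{action} now gives \eqref{support} for all $v\in H^1(\R^3)\setminus\{0\}$ with $Q(v)=0$, with equality only for $v=e^{i\alpha}U_\omega(\cdot-x_0)$. In view of (b) this proves (ii). The choice $\omega=\omega(c)$ proves (i) for $c\le c_*$. For $c>c_*$, the choice $\omega=0$ gives $F>F(U_0)=\gamma_r(c)$ on $V(c)$. So $\gamma(c)=\gamma_r(c)$, and this value is not attained on $V(c)$. By (b) it is not a critical value.
\end{proof}

\section{Positive solutions of arbitrary mass}\label{Sring}

In this section $p\in(\frac{10}3,6)$ and $c>0$ are fixed, functions are real, and $\langle\cdot,\cdot\rangle$ is the scalar product of $H^1(\R^3)$. Let $w$ be the positive radial solution of $-\Delta w+w=w^{p-1}$. We recall that $|x|e^{|x|}w(x)$ has a positive limit at infinity, and that the derivatives of $w$ up to order three are $O(e^{-|x|})$. The kernel of $-\Delta+1-(p-1)w^q$ in $H^1(\R^3)$ is spanned by $\partial_1w,\partial_2w,\partial_3w$ \cite{Kw,We}.

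Set
$$I_\varepsilon(v):=\frac12\|v\|^2+\frac\varepsilon4B(v)-\frac1p\int v_+^p,\qquad e_0:=I_0(w)>0.$$
If $v\ge0$ and $u=\omega^{1/q}v(\sqrt\omega\,\cdot)$, then
\begin{equation}\label{rescale}
F(u)+\frac\omega2D(u)=\omega^aI_\varepsilon(v),\qquad a:=\frac2q-\frac12\in(0,1),\quad\varepsilon:=\omega^{\frac2q-2}.
\end{equation}
For a large integer $k$ define $\omega_k$ by $2ae_0k\,\omega_k^{a-1}=c$, and let
$$b:=\frac{4(p-3)}{3p-10}>\frac32,\qquad L:=b\log k.$$
The parameters $(\ell,\omega)$ will range over the rectangle
$$\mathcal R_k:=[\tfrac34L,2L]\times[\tfrac12\omega_k,2\omega_k].$$
All estimates below are uniform on $\mathcal R_k$ as $k\to\infty$. There we have $\varepsilon\asymp k^{-b}=e^{-L}$, so that $k\varepsilon\to0$ and $e^{-\ell}\le C\varepsilon^{3/4}$.

Let $\varrho:=\ell/(2\sin\frac\pi k)$ and $\zeta_j:=\varrho(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0)$ for $0\le j<k$. These points are the vertices of a regular polygon of side $\ell$. We put
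$$w_j:=w(\cdot-\zeta_j),\qquad W:=\sum_jw_j,\qquad Z:=\partial_\varrho W.$$
Since $\frac2\pi\min(j,k-j)\le|\zeta_j-\zeta_0|/\ell\le\min(j,k-j)$, the number
$$s_k:=\sum_{j\ne0}\frac\ell{|\zeta_j-\zeta_0|},$$
which does not depend on $\ell$, satisfies $s_k\asymp\log k\asymp L$.

Let $\Omega$ be the sector of the points that are closer to $\zeta_0$ than to the other vertices, and let $d:=|x-\zeta_0|$. In $\Omega$ we have both $|x-\zeta_j|\ge d$ and $|x-\zeta_j|\ge|\zeta_j-\zeta_0|-d$. Taking a convex combination, we get for each $\vartheta\in(0,1]$
\begin{equation}\label{tail}
T:=\sum_{j\ne0}e^{-|x-\zeta_j|}\le C_\vartheta\,e^{-\vartheta\ell}e^{(2\vartheta-1)d}\qquad\text{in }\Omega.
\end{equation}
Take $\vartheta=\frac14$. In $\Omega$, the functions $W$, $Z$, $\partial_\varrho Z$ then differ from $w_0$, $-\partial_1w_0$, $\partial_1^2w_0$ by $O(e^{-\ell/4}e^{-d/2})$, and so do their gradients. In particular their norms are all of order $\sqrt k$.

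\begin{lem}\label{expansion}
We have $\|I_\varepsilon'(W)\|\le C\sqrt k\,\varepsilon^{3/4}$ and
\begin{equation}\label{energy}
I_\varepsilon(W)=k\Big[e_0-\Lambda_k(\ell)+\frac\varepsilon4\Big(B(w)+\|w\|_2^4\,\frac{s_k}\ell+o(1)\Big)\Big],
\end{equation}
where $C^{-1}e^{-\ell}/\ell\le\Lambda_k(\ell)\le Ce^{-\ell}$.
\end{lem}
\begin{proof}
Let $f:=\sum_je^{-|x-\zeta_j|}$. In $\Omega$ we have $|x-\zeta_j|\ge\frac12|\zeta_j-\zeta_0|$, and therefore $|x|^{-1}*f\le C(1+s_k/\ell)\le C$. By \eqref{tail} with $\vartheta=\frac14$,
$$0\le W^2-\sum_jw_j^2\le Ce^{-\ell/4}f.$$
So $\phi_W\le C$ and $B(W)=\sum_{i,j}\int\phi_{w_i}w_j^2+o(k)$. For $i\ne j$, Newton's theorem and the decay of $w$ give $\int\phi_{w_i}w_j^2=(1+o(1))\|w\|_2^4/|\zeta_i-\zeta_j|$. This yields the Coulomb part of \eqref{energy}.

Let $g:=W^{p-1}-\sum_jw_j^{p-1}$. By \eqref{tail} with $\vartheta=1$ and $\vartheta=\frac1{p-1}$,
$$0\le g\le C(w_0^qT+T^{p-1})\le Ce^{-\ell}e^{-(p-3)d}\qquad\text{in }\Omega.$$
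Hence $\|I_\varepsilon'(W)\|\le\|\varepsilon\phi_WW-g\|_2\le C\sqrt k\,(\varepsilon+e^{-\ell})$, which is the first assertion.

Finally let $\Gamma:=\sum_{i\ne j}\int w_j^{p-1}w_i$. Then $\Gamma\ge C^{-1}ke^{-\ell}/\ell$ and $\|W\|^2=kP(w)+\Gamma$. On the one hand,
$$P(W)=kP(w)+\Gamma+\int Wg\le kP(w)+\Gamma+Cke^{-\ell}.$$
On the other hand, convexity gives $W^{p-1}\ge w_j^{p-1}+(p-1)w_j^q(W-w_j)$. Multiplying by $w_j$ and summing over $j$, we get $P(W)\ge kP(w)+(p-1)\Gamma$. Therefore
$$\Big(\frac12-\frac1p\Big)\Gamma\le ke_0-I_0(W)\le Cke^{-\ell},$$
and we take $\Lambda_k(\ell):=e_0-I_0(W)/k$.
\end{proof}

Let $H_k\subset H^1(\R^3)$ consist of the functions which are even in $x_2$ and in $x_3$, and invariant under the rotation of angle $2\pi/k$ about the $x_3$-axis. We identify derivatives with gradients in $H_k$. Let $\Pi$ be the orthogonal projection of $H_k$ onto $Z^\perp$.

\begin{lem}\label{reduction}
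For large $k$ there is $\varphi\in Z^\perp$, of class $C^1$ in $(\ell,\varepsilon)$, such that
$$\Pi I_\varepsilon'(W+\varphi)=0,\qquad\|\varphi\|\le C\sqrt k\,\varepsilon^{3/4}=o(1).$$
Moreover $E(\ell,\varepsilon):=I_\varepsilon(W+\varphi)$ also has the expansion \eqref{energy}.
\end{lem}
\begin{proof}
Let $\mathcal L:=I_0''(W)$. Following \cite{WY}, we first show that there is $\delta>0$ such that, for large $k$,
\begin{equation}\label{invert}
\|\Pi\mathcal L\psi\|\ge\delta\|\psi\|\qquad\text{for all }\psi\in Z^\perp.
\end{equation}
If not, then along a sequence $k\to\infty$ there are $\psi\in Z^\perp$ with $\|\psi\|^2=k$ and $\|\Pi\mathcal L\psi\|=o(\sqrt k)$. By \eqref{tail},
$$\|\mathcal LZ\|\le C\Big\|\sum_j(W^q-w_j^q)\,\partial_\varrho w_j\Big\|_2=o(\sqrt k).$$
As $\mathcal L$ is self-adjoint, it follows that $\|\mathcal L\psi\|=o(\sqrt k)$.

Now $\|\psi\|_{H^1(\Omega)}=1$, and $\Omega$ contains the ball of centre $\zeta_0$ and radius $\ell/2$. Along a subsequence, $\psi(\cdot+\zeta_0)$ thus converges weakly in $H^1_{loc}$ to some $\psi_\infty\in H^1(\R^3)$, which is even in $x_2$ and $x_3$. Test $\mathcal L\psi$ with the sum of the $k$ rotated copies of $\chi(\cdot-\zeta_0)$, where $\chi\in C_c^\infty(\R^3)$ is even in $x_2$ and $x_3$. In the limit we find
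$$-\Delta\psi_\infty+\psi_\infty=(p-1)w^q\psi_\infty,$$
so $\psi_\infty$ is a multiple of $\partial_1w$. But $\langle\psi,Z\rangle=0$ gives $\langle\psi_\infty,\partial_1w\rangle=0$, and hence $\psi_\infty=0$. Since $W\le Ce^{-d/2}$ in $\Omega$, we deduce that $\int W^q\psi^2=o(k)$. Then $\langle\mathcal L\psi,\psi\rangle=k-o(k)$, a contradiction. This proves \eqref{invert}.

The operator $\Pi\mathcal L$ is self-adjoint on $Z^\perp$, so by \eqref{invert} it has a uniformly bounded inverse. For $\|\varphi\|\le1$ we have
$$\|I_\varepsilon''(W+\varphi)-\mathcal L\|\le C(\|\varphi\|+k\varepsilon),$$
because $q>1$, $W$ is uniformly bounded and $\|B''(v)\|\le C\|v\|^2$. Therefore the map
$$\varphi\mapsto\varphi-(\Pi\mathcal L)^{-1}\Pi I_\varepsilon'(W+\varphi)$$
has Lipschitz constant at most $\frac12$ on a ball of $Z^\perp$ of small fixed radius. By Lemma \ref{expansion} it has a unique fixed point there, of norm $O(\sqrt k\,\varepsilon^{3/4})$. The implicit function theorem gives the $C^1$ dependence. By Taylor's formula $E-I_\varepsilon(W)=O(k\varepsilon^{3/2})=o(k\varepsilon)$.
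\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
With $\varepsilon$ given by \eqref{rescale}, we maximize
$$\mathcal E(\ell,\omega):=\omega^aE(\ell,\varepsilon)-\frac c2\,\omega$$
over $\mathcal R_k$. By \eqref{energy} and the choice of $\omega_k$,
$$\mathcal E(\ell,\tau\omega_k)=\frac{c\,\omega_k}2\Big(\frac{\tau^a}a-\tau+o(1)\Big).$$
The function $\tau^a/a-\tau$ has a strict maximum at $\tau=1$. So the maximum of $\mathcal E$ is not reached at $\tau=\frac12$ or $\tau=2$.

Now fix $\omega$. At $\ell=\frac32L$ and $\ell=2L$ we have $\Lambda_k(\ell)=O(\varepsilon^{3/2})$. Since $s_k\asymp L$, \eqref{energy} gives $E(\frac32L,\varepsilon)>E(2L,\varepsilon)$. Also $\Lambda_k(\frac34L)/\varepsilon\to\infty$, and so $E(\frac32L,\varepsilon)>E(\frac34L,\varepsilon)$. Hence for large $k$ the maximum is reached at an interior point of $\mathcal R_k$.

Let $v:=W+\varphi$ at this point. Then $I_\varepsilon'(v)=\mu Z$ for some $\mu\in\R$. Differentiating $\langle Z,\varphi\rangle=0$, we get
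$$0=\partial_\varrho E=\mu\langle Z,Z+\partial_\varrho\varphi\rangle=\mu\big(\|Z\|^2-\langle\partial_\varrho Z,\varphi\rangle\big).$$
The last factor is of order $k$, so $\mu=0$. By symmetry $v$ is a critical point of $I_\varepsilon$ in $H^1(\R^3)$, and it is positive by the maximum principle. Thus $u:=\omega^{1/q}v(\sqrt\omega\,\cdot)$ is a positive solution of \eqref{eq}.

Since $I_\varepsilon'(v)=0$, we have $\partial_\varepsilon E=\frac14B(v)$. Using \eqref{rescale}, and evaluating all functionals at $u$, we find
\begin{align*}
0=\omega\,\partial_\omega\mathcal E&=a\Big(F+\frac\omega2D\Big)+\Big(\frac2q-2\Big)\frac B4-\frac c2\,\omega\\
&=\frac\omega2(D-c)+\frac{a-1}2(A+\omega D+B-P)+\frac12Q.
\end{align*}
The last two terms vanish by (b). Hence $D(u)=c$.

Finally $\omega\ge\omega_k/2\to\infty$. In view of its symmetries, $v$ could be radial only about the origin. But $\|v-W\|\to0$. So the mass of $v$ in the unit ball centred at $\zeta_0$ stays away from zero, while its mass in the image of this ball under the rotation of angle $\pi/k$ tends to zero. Thus $u$ is not radial.
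\end{proof}

\end{document}
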